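\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\rr}{\varrho}
\newcommand{\kk}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\textnormal{\texttt{data}}}
\newcommand{\snr}[1]{\lvert #1\rvert}
\newcommand{\nr}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\title[Gradient estimates for multi-phase integrals]{A short proof of the gradient estimates for multi-phase integrals}
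\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35J60, 35J70, 49N60}
\keywords{Regularity, multi-phase integrals, reverse H\"older inequalities}

\begin{document}

\begin{abstract}
We give a short proof of De Filippis' reverse H\"older inequalities for minima of multi-phase integrals, in a stronger $L^{\infty}$ form that does not distinguish between phases, and we recover the related Calder\'on-Zygmund estimates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{si}
The subject of this paper is the gradient estimates of De Filippis \cite{DF} for local minimizers of the multi-phase functional
$$
\HH(w,\Omega):=\int_{\Omega}H(x,Dw)\dx,\qquad H(x,z):=\snr{z}^{p}+\sum_{\nu=1}^{\kk}a_{\nu}(x)\snr{z}^{p_{\nu}},
$$
where $\Omega\subset\R^{n}$ is open and $w$ is scalar. Our hypotheses are those of \cite{DF}: for every $\nu\in\{1,\dots,\kk\}$,
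\begin{equation}\label{ab}
0\le a_{\nu}\in C^{0,\alpha_{\nu}}(\Omega),\qquad \alpha_{\nu}\in(0,1],\qquad 1<p<p_{\nu},
\end{equation}
and
\begin{equation}\label{bounds}
\frac{p_{\nu}}{p}\le 1+\frac{\alpha_{\nu}}{n}.
\end{equation}
Equality is allowed in \eqref{bounds}, and the exponents of different phases are unrelated. The main result is the following.

\begin{theorem}\label{revh}
Assume \eqref{ab}-\eqref{bounds}. Let $v\in W^{1,p}_{\loc}(\Omega)$ be a local minimizer of $\HH$, let $B_{\rr}(x_{0})\Subset\Omega$ with $\rr\in(0,1]$, and let $E\ge\HH(v,B_{\rr}(x_{0}))$. Then
\begin{equation}\label{sup}
\nr{H(\cdot,Dv)}_{L^{\infty}(B_{\rr/2}(x_{0}))}\le c\fint_{B_{\rr}(x_{0})}H(x,Dv)\dx
\end{equation}
with $c\equiv c(\data,E)$. In particular, for all $d\ge1$ and with the same constant,
\begin{equation}\label{rh}
\left(\fint_{B_{\rr/2}(x_{0})}\snr{Dv}^{d}\dx\right)^{1/d}\le c\left(\fint_{B_{\rr}(x_{0})}H(x,Dv)\dx\right)^{1/p}.
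\end{equation}
\end{theorem}

The notation is explained in Section \ref{not}. Theorem \ref{revh} contains \cite[Theorem 1]{DF}. There, balls are classified by means of a parameter $J\ge4$, and \eqref{rh} is proved with an extra factor on the right: $J^{\Gamma}$, $\Gamma>0$, in the degenerate regime, and $\rr^{-\mu}$, $\mu\in(0,1]$, in the nondegenerate and mixed ones. Both factors are at least one. The constants in \cite{DF} depend on $\nr{H(\cdot,Dv)}_{L^{1+\delta_{g}}(B_{\rr}(x_{0}))}$ for some $\delta_{g}>0$, and by H\"older's inequality we may take as $E$ this norm times $\max\{1,\snr{B_{1}}\}$. Our constant is moreover independent of $d$ and of $\nr{a_{\nu}}_{L^{\infty}}$.

The proof in \cite{DF} follows a scheme of Colombo and Mingione \cite{CM1,CM2}. It uses the absence of the Lavrentiev phenomenon, interior and global Gehring lemmas, a fractional Caccioppoli inequality, a fractional Gagliardo-Nirenberg inequality, and the Morrey type estimate for multi-phase minima of De Filippis and Oh \cite{DO}. We use none of these. The only regularity result we quote is Lieberman's interior $C^{1,\beta}$ estimate \cite{Li} for \emph{uniformly} elliptic equations. Results of this kind are also needed in \cite{DF}, in addition to the tools just listed.

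The idea is that a large gradient costs a fixed amount of energy. Suppose that $\snr{Dv(y)}=m$ and that $\snr{Dv}\lesssim m$ on the ball of radius $s=m^{-p/n}\le1$ around $y$. Condition \eqref{bounds} gives $s^{\alpha_{\nu}}m^{p_{\nu}-p}\le1$, which means that on this ball, and for these gradients, the equation is uniformly elliptic. By Lieberman's estimate $\snr{Dv}\ge m/2$ on a fixed portion of the ball, so the energy there is at least of order $s^{n}m^{p}=1$. If the energy is small this is impossible, and a gradient bound follows. We run this argument on truncated integrands, whose minima are $C^{1}$. The truncations increase to $H$, so no density theorem is needed to pass to the limit.

As in \cite{DF}, the estimate applies to the nonhomogeneous functional
$$
\GG(w,\Omega):=\int_{\Omega}\big[H(x,Dw)-\langle G(x,F),Dw\rangle\big]\dx.
$$
Here $F\colon\Omega\to\R^{n}$ is measurable, $G\colon\Omega\times\R^{n}\to\R^{n}$ is a Carath\'eodory map, and
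\begin{equation}\label{assg}
\snr{G(x,z)}\le\Lambda\frac{H(x,z)}{\snr{z}},\qquad H(\cdot,F)\in L^{\gamma}_{\loc}(\Omega),\qquad\text{with }\Lambda>0,\ \gamma>1.
\end{equation}

\begin{theorem}\label{czt}
Assume \eqref{ab}, \eqref{bounds} and \eqref{assg}, and let $u\in W^{1,p}_{\loc}(\Omega)$ be a local minimizer of $\GG$. Then $H(\cdot,Du)\in L^{\gamma}_{\loc}(\Omega)$. If $B_{\rr}(x_{0})\Subset\Omega$, $\rr\in(0,1]$ and $E\ge\HH(u,B_{\rr}(x_{0}))$, then
\begin{equation}\label{czz}
\begin{split}
\left(\fint_{B_{\rr/2}(x_{0})}H(x,Du)^{\gamma}\dx\right)^{1/\gamma}&\le c\fint_{B_{\rr}(x_{0})}H(x,Du)\dx\\
&\quad+c\left(\fint_{B_{\rr}(x_{0})}H(x,F)^{\gamma}\dx\right)^{1/\gamma}
\end{split}
\end{equation}
with $c\equiv c(\data,\Lambda,\gamma,E)$.
\end{theorem}

This contains \cite[Theorem 2]{DF}, with threshold radius $r_{*}=1$. Since \eqref{sup} is an $L^{\infty}$ bound, one comparison suffices and the coefficients never have to be frozen.

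We now turn to earlier work. Double phase energies ($\kk=1$) go back to Zhikov \cite{Zh}, and the examples in \cite{ELM} show that \eqref{bounds} is sharp. Their regularity theory is due to Baroni, Colombo and Mingione \cite{CM1,CM2,BCM}, and Calder\'on-Zygmund estimates were obtained in \cite{CM3,DM1}. For several phases, gradient H\"older continuity was proved in \cite{DO}; see \cite{HO,BB} for more general integrands. So the Lipschitz continuity of minima is known, and our contribution is a short route to the quantitative estimates. Before \cite{DF}, Baasandorj, Byun and Oh \cite{BBO} had obtained similar estimates under a restriction on the ratios of the $\alpha_{\nu}$. Fractional differentiability is still the basis of recent extensions such as \cite{OP}.

The closest recent result is that of Chang \cite{Ch}, who proves \eqref{czz} for the model double phase equation on balls of small energy. For $F=0$ this gives \eqref{rh} on such balls, with $\kk=1$ and a constant depending on $d$. That proof also avoids fractional spaces and handles equality in \eqref{bounds} through the smallness of the energy. It consists of a density lemma, mollification estimates, a comparison with an autonomous problem and a good-$\lambda$ argument, none of which occurs in our proof of Theorem \ref{revh}. On the other hand, it allows discontinuous coefficients, which our method does not.

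The individual devices we use are classical. Maximizing a weighted gradient and rescaling around the maximum point is Heinz's trick, as used by Schoen \cite{Sc} in the small energy estimate for harmonic maps. Approximation from below by integrands with standard growth appears for instance in \cite{CGM}. The principle that a gradient bound restores uniform ellipticity is commonly used to pass from Lipschitz to $C^{1,\beta}$ regularity, see \cite{DM2}; here it produces the Lipschitz bound itself. The comparability \eqref{a1} below is a form of condition (A1) from the theory of generalized Orlicz spaces, see \cite{HO}. Hole filling is due to Widman \cite{Wi}. The level set argument for Theorem \ref{czt} is that of Acerbi and Mingione \cite{AM}, after Caffarelli and Peral \cite{CP}.

\subsubsection*{Organization of the paper}
Section \ref{pre} fixes the notation and some elementary inequalities, and Section \ref{rue} states Lieberman's estimate. Theorem \ref{revh} is proved in Section \ref{crh} and Theorem \ref{czt} in Section \ref{czss}.

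\section{Preliminaries}\label{pre}
\subsection{Notation}\label{not}
We take $n\ge2$; for the elementary case $n=1$ see Remark \ref{one}. The open ball with center $y$ and radius $r$ is $B_{r}(y)$, or just $B_{r}$, and $\omega_{n}:=\snr{B_{1}}$. If $B$ is a ball, $tB$ is its concentric dilate by the factor $t$. We write $(f)_{U}=\fint_{U}f\dx$ for averages, $t_{+}:=\max\{t,0\}$, and $[f]_{0,\beta;U}$ for H\"older seminorms. We set $[a_{\nu}]:=[a_{\nu}]_{0,\alpha_{\nu};\Omega}$, $\bar p:=\max_{\nu}p_{\nu}$, $\alpha:=\min_{\nu}\alpha_{\nu}$ and, as in \cite{DF},
$$
\data:=(n,\kk,p,p_{1},\dots,p_{\kk},\alpha_{1},\dots,\alpha_{\kk},[a_{1}],\dots,[a_{\kk}]).
$$
The letter $c$ stands for constants $c\ge1$ that may change from line to line. They depend on the $[a_{\nu}]$ only through upper bounds. Since $H(x,z)$ depends on $z$ only through $\snr{z}$, we also allow a real number as its second argument.

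\begin{definition}\label{min}
A function $v\in W^{1,p}_{\loc}(\Omega)$ with $H(\cdot,Dv)\in L^{1}_{\loc}(\Omega)$ is a local minimizer of $\HH$ if $\HH(v,U)\le\HH(w,U)$ whenever $U\Subset\Omega$ is open, $w\in v+W^{1,p}_{0}(U)$ and $H(\cdot,Dw)\in L^{1}(U)$. Local minimizers of $\GG$ are defined in the same way.
\end{definition}

\subsection{Elementary tools}
For $K\ge1$ we have
\begin{equation}\label{d2}
H(x,Kz)\le K^{\bar p}H(x,z),\qquad H(x,z_{1}+z_{2})\le2^{\bar p}\big(H(x,z_{1})+H(x,z_{2})\big).
\end{equation}
Condition \eqref{bounds} says that $\alpha_{\nu}\ge n(p_{\nu}-p)/p$, hence
\begin{equation}\label{key}
s^{\alpha_{\nu}}t^{p_{\nu}-p}\le(s^{n}t^{p})^{(p_{\nu}-p)/p}\qquad\text{for all }s\in(0,1],\ t\ge0.
\end{equation}
Given a ball $B\subset\Omega$ of radius $s\le1$, let $H^{-}_{B}(t)$ and $H^{+}_{B}(t)$ be obtained from $H(x,t)$ by replacing each $a_{\nu}(x)$ with $\inf_{B}a_{\nu}$ and $\sup_{B}a_{\nu}$, respectively. Since $H^{+}_{B}(t)-H^{-}_{B}(t)\le2\sum_{\nu}[a_{\nu}]s^{\alpha_{\nu}}t^{p_{\nu}}$ and $t^{p}\le H^{-}_{B}(t)$, \eqref{key} gives
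\begin{equation}\label{a1}
s^{n}t^{p}\le K\quad\Longrightarrow\quad H^{+}_{B}(t)\le c(\data,K)\,H^{-}_{B}(t).
\end{equation}

The next two facts are needed only for Theorem \ref{czt}. For $q>1$, $\eps\in(0,1)$ and $z_{1},z_{2}\in\R^{n}$,
\begin{equation}\label{mon}
\snr{z_{1}-z_{2}}^{q}\le\eps\snr{z_{1}}^{q}+c(q,\eps)\big\langle\snr{z_{1}}^{q-2}z_{1}-\snr{z_{2}}^{q-2}z_{2},z_{1}-z_{2}\big\rangle.
\end{equation}
Indeed, by the standard monotonicity inequality the scalar product is at least $c(q)^{-1}(\snr{z_{1}}+\snr{z_{2}})^{q-2}\snr{z_{1}-z_{2}}^{2}$, and $\snr{z_{1}}+\snr{z_{2}}$ is comparable to $\snr{z_{1}-z_{2}}$ when $\snr{z_{1}-z_{2}}^{q}>\eps\snr{z_{1}}^{q}$. The second fact is the iteration lemma of Giaquinta and Giusti \cite[Lemma 1.1]{GG}.

\begin{lemma}\label{iter}
Let $Z\colon[\rr/2,\rr]\to[0,\infty)$ be bounded and let $A_{1},A_{2},\theta\ge0$. If
$$
Z(\tau_{1})\le\frac12Z(\tau_{2})+A_{1}\Big(\frac{\rr}{\tau_{2}-\tau_{1}}\Big)^{\theta}+A_{2}\qquad\text{for all }\rr/2\le\tau_{1}<\tau_{2}\le\rr,
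$$
then $Z(\rr/2)\le c(\theta)(A_{1}+A_{2})$.
\end{lemma}

\section{Regularity theory for uniformly elliptic problems}\label{rue}
In this section $B_{1}=B_{1}(0)$. Let $h\colon\overline{B}_{1}\times[0,\infty)\to[0,\infty)$ be continuous, with $h>0$ and $\partial_{t}h$ continuous for $t>0$. Assume that, for some $L\ge0$, all $x,x'\in\overline{B}_{1}$ and all $t>0$,
\begin{gather}
(p-1)h(x,t)\le t\,\partial_{t}h(x,t)\le(\bar p-1)h(x,t),\label{h1}\\
\snr{h(x,t)-h(x',t)}\le L\snr{x-x'}^{\alpha}h(x',t).\label{h2}
\end{gather}
Let $W^{1,\Phi}$ be the Orlicz-Sobolev space associated with $\Phi(t):=\int_{0}^{t}h(0,\tau)\dd\tau$. In our applications it coincides with $W^{1,p}$.

\begin{theorem}[Lieberman]\label{lieb}
Assume \eqref{h1}-\eqref{h2} and let $w\in W^{1,\Phi}(B_{1})$ be a weak solution of
\begin{equation}\label{ueq}
\diver\Big(h(x,\snr{Dw})\frac{Dw}{\snr{Dw}}\Big)=0\qquad\text{in }B_{1}.
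\end{equation}
Then $w\in C^{1,\beta}_{\loc}(B_{1})$ for some $\beta\equiv\beta(n,p,\bar p,\alpha,L)\in(0,1)$. If in addition $w(0)=0$ and $\snr{Dw}\le M$ in $B_{1}$, then $[Dw]_{0,\beta;B_{1/2}}\le c(n,p,\bar p,\alpha,L,M)$.
\end{theorem}

For bounded solutions this is a special case of \cite[Theorem 1.7]{Li}. A detailed proof that does not assume boundedness is given in \cite[Theorem 1.1]{An}. To match the hypotheses of these references, put
$$
b(t):=\frac{h(0,t)}{h(0,1)},\qquad A(x,z):=\frac{h(x,\snr{z})}{h(0,1)}\frac{z}{\snr{z}},\qquad A(x,0):=0.
$$
Then $b(1)=1$ and $p-1\le tb'(t)/b(t)\le\bar p-1$. By \eqref{h2}, the ratio $h(x,t)/h(0,t)$ lies between $(1+L)^{-1}$ and $1+L$. The symmetric matrix $h(0,1)\partial_{z}A(x,z)$ has eigenvalues $\partial_{t}h(x,\snr{z})$ and $h(x,\snr{z})/\snr{z}$. Therefore
$$
\frac{b(\snr{z})}{c\snr{z}}\,\mathrm{Id}\le\partial_{z}A(x,z)\le\frac{c\,b(\snr{z})}{\snr{z}}\,\mathrm{Id},\qquad\snr{A(x,z)-A(x',z)}\le c\,b(\snr{z})\snr{x-x'}^{\alpha}
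$$
with $c\equiv c(p,\bar p,L)$, and these are the required structure conditions.

\begin{remark}
Theorem \ref{lieb} does not involve \eqref{bounds} and does not apply to $\HH$. Already for $\kk=1$, the function $h=\partial_{t}H$ violates \eqref{h2} as $t\to\infty$ whenever $a_{1}$ vanishes at some point of the ball without vanishing identically.
\end{remark}

\section{Reverse H\"older inequalities}\label{crh}
\subsection{Proof of Theorem \ref{revh}}
Since $\snr{z}^{p}\le H(x,z)$, it is enough to prove \eqref{sup}. We proceed in four steps.

\subsubsection*{Step 1: truncation}
For real $k>0$ let $T_{k}(t):=t$ if $0\le t\le k$, and $T_{k}(t):=2k-k^{2}/t$ if $t>k$. This function is $C^{1}$ in $t$, is nondecreasing in $k$, and satisfies $0\le tT_{k}'(t)\le T_{k}(t)\le\min\{t,2k\}$. Define
$$
h_{k}(x,t):=t^{p-1}\Big(p+\sum_{\nu=1}^{\kk}p_{\nu}a_{\nu}(x)T_{k}(t)^{p_{\nu}-p}\Big),\qquad H_{k}(x,z):=\int_{0}^{\snr{z}}h_{k}(x,t)\dd t.
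$$
Each summand of $h_{k}$ satisfies \eqref{h1}, hence so does $h_{k}$. The integrand $H_{k}$ is convex in $z$, is nondecreasing in $k$, has standard $p$-growth on compact subsets of $\Omega$, and
\begin{equation}\label{hk}
\snr{z}^{p}\le H_{k}(x,z)\le H(x,z),\qquad H_{k}(x,z)=H(x,z)\quad\text{if }\snr{z}\le k.
\end{equation}
Its Euler-Lagrange equation is
\begin{equation}\label{el}
\diver\Big(h_{k}(x,\snr{Dw})\frac{Dw}{\snr{Dw}}\Big)=0.
\end{equation}
Let $B_{s}(y)\Subset\Omega$ with $s\le1$, and let $x,x'\in\overline{B}_{1}(0)$. We use $T_{k}\le2k$, and then \eqref{key}, $\snr{x-x'}^{\alpha_{\nu}}\le2\snr{x-x'}^{\alpha}$ and $t^{p-1}\le h_{k}$, to find
\begin{equation}\label{osc}
\begin{split}
\snr{h_{k}(y+sx,t)-h_{k}(y+sx',t)}&\le t^{p-1}\sum_{\nu=1}^{\kk}p_{\nu}[a_{\nu}]\snr{x-x'}^{\alpha_{\nu}}s^{\alpha_{\nu}}(2k)^{p_{\nu}-p}\\
&\le L(s^{n}k^{p})\,\snr{x-x'}^{\alpha}\,h_{k}(y+sx',t),
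\end{split}
\end{equation}
where $L(K):=\sum_{\nu}2^{p_{\nu}-p+1}p_{\nu}[a_{\nu}]K^{(p_{\nu}-p)/p}$. In particular, by Theorem \ref{lieb}, every $W^{1,p}$ weak solution of \eqref{el} is $C^{1}$ in the interior, so far with bounds that depend on $k$.

\subsubsection*{Step 2: a gradient bound independent of the truncation}
We claim that there are $\eps_{0}\in(0,\omega_{n})$ and $c_{0}\ge1$, depending only on $\data$, with the following property. If $k>0$, $B_{r}\Subset\Omega$, $r\le1$, and $w\in W^{1,p}(B_{r})$ solves \eqref{el} in $B_{r}$, then
\begin{equation}\label{claim}
\int_{B_{r}}\snr{Dw}^{p}\dx\le\eps_{0}\quad\Longrightarrow\quad\sup_{B_{r/2}}\snr{Dw}\le c_{0}\fint_{B_{r}}\snr{Dw}\dx.
\end{equation}

Let $\sigma(x):=\dist(x,\partial B_{3r/4})$, and let $y$ be a maximum point of the continuous function $\sigma^{n}\snr{Dw}$ on $\overline{B}_{3r/4}$. We may assume that the maximum is positive. Set
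$$
m:=\snr{Dw(y)},\qquad s:=\min\{\sigma(y)/2,\ m^{-p/n}\},\qquad\ell:=\min\{k,\ 2^{n}m\}.
$$
On $B_{s}(y)$ we have $\sigma\ge\sigma(y)/2$, so $\snr{Dw}\le2^{n}m$ there by the choice of $y$. Since $T_{k}=T_{\ell}$ on $[0,2^{n}m]$, the function $w$ solves \eqref{el} in $B_{s}(y)$ also with $\ell$ in place of $k$. Hence
$$
\tilde w(x):=\frac{w(y+sx)-w(y)}{sm}
$$
solves \eqref{ueq} with $h(x,t):=h_{\ell}(y+sx,mt)$, and
$$
\tilde w(0)=0,\qquad\snr{D\tilde w(0)}=1,\qquad\snr{D\tilde w}\le2^{n}\quad\text{in }B_{1}(0).
$$
This $h$ satisfies \eqref{h1}. Because $s^{n}\ell^{p}\le2^{np}s^{n}m^{p}\le2^{np}$, by \eqref{osc} it satisfies \eqref{h2} with the constant $L(2^{np})$, which depends only on $\data$. Theorem \ref{lieb} therefore gives $\eta\equiv\eta(\data)\in(0,1/2]$ such that $\snr{D\tilde w}\ge1/2$ in $B_{\eta}(0)$. In other words,
\begin{equation}\label{low}
\snr{Dw}\ge m/2\qquad\text{in }B_{\eta s}(y).
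\end{equation}
Choose $\eps_{0}:=2^{-p-1}\omega_{n}\eta^{n}$. By \eqref{low} and the hypothesis in \eqref{claim} we have $\omega_{n}(\eta s)^{n}(m/2)^{p}\le\eps_{0}$, that is, $s^{n}m^{p}\le1/2$. This excludes $s=m^{-p/n}$, so $s=\sigma(y)/2$. For $x\in B_{r/2}$, the choice of $y$ and \eqref{low} now yield
$$
(r/4)^{n}\snr{Dw(x)}\le\sigma(y)^{n}m=2^{n}s^{n}m\le\frac{2^{n+1}}{\omega_{n}\eta^{n}}\int_{B_{r}}\snr{Dw}\dx,
$$
which is \eqref{claim} with $c_{0}=2(8/\eta)^{n}$.

\subsubsection*{Step 3: passage to the limit}
We show that, for every $B_{r}\Subset\Omega$ with $r\le1$,
\begin{equation}\label{small}
\HH(v,B_{r})\le\eps_{0}\quad\Longrightarrow\quad\nr{H(\cdot,Dv)}_{L^{\infty}(B_{r/2})}\le c(\data)\fint_{B_{r}}H(x,Dv)\dx.
\end{equation}
For $k\in\mathbb{N}$ let $v_{k}$ minimize $\int_{B_{r}}H_{k}(x,Dw)\dx$ among $w\in v+W^{1,p}_{0}(B_{r})$. It exists by the direct method and solves \eqref{el}. By \eqref{hk} and comparison with $v$,
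\begin{equation}\label{en}
\int_{B_{r}}\snr{Dv_{k}}^{p}\dx\le\int_{B_{r}}H_{k}(x,Dv_{k})\dx\le\HH(v,B_{r})\le\eps_{0}.
\end{equation}
Thus a subsequence converges weakly in $W^{1,p}(B_{r})$ to some $\bar v\in v+W^{1,p}_{0}(B_{r})$. For fixed $j$ we have $H_{j}\le H_{k}$ when $k\ge j$, so \eqref{en} and weak lower semicontinuity give $\int_{B_{r}}H_{j}(x,D\bar v)\dx\le\HH(v,B_{r})$. Letting $j\to\infty$, monotone convergence gives $\HH(\bar v,B_{r})\le\HH(v,B_{r})$. Since $v$ is a minimizer and $H(x,\cdot)$ is strictly convex, $\bar v=v$.

Define $\lambda\ge0$ by $H^{-}_{B_{r}}(\lambda)=\fint_{B_{r}}H(x,Dv)\dx$, and note that $r^{n}\lambda^{p}\le\eps_{0}/\omega_{n}\le1$. Let $H_{k}^{-}(t)$ be obtained from $H_{k}(x,t)$ by replacing each $a_{\nu}(x)$ with $\inf_{B_{r}}a_{\nu}$. It is convex and strictly increasing for $t\ge0$. If $k\ge\lambda$, Jensen's inequality and \eqref{en} give
$$
H_{k}^{-}\Big(\fint_{B_{r}}\snr{Dv_{k}}\dx\Big)\le\fint_{B_{r}}H_{k}(x,Dv_{k})\dx\le H^{-}_{B_{r}}(\lambda)=H^{-}_{k}(\lambda),
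$$
so $\fint_{B_{r}}\snr{Dv_{k}}\dx\le\lambda$. By \eqref{en} and \eqref{claim}, $\snr{Dv_{k}}\le c_{0}\lambda$ in $B_{r/2}$, and this bound passes to the weak limit $Dv$. By \eqref{d2} and \eqref{a1},
$$
H(x,Dv)\le c_{0}^{\bar p}H^{+}_{B_{r}}(\lambda)\le c(\data)H^{-}_{B_{r}}(\lambda)\qquad\text{a.e. in }B_{r/2},
$$
which is \eqref{small}.

\subsubsection*{Step 4: small energy and conclusion}
Let $B_{s}\subset B_{\rr}(x_{0})$ be any ball, let $U:=B_{s}\setminus\overline{B}_{s/2}$, and put $t:=(\fint_{U}\snr{Dv}^{p}\dx)^{1/p}$, so that $s^{n}t^{p}\le c(n)E$. By \eqref{bounds} we have $1/p-1/p_{\nu}<1/n$. We may therefore apply the usual Sobolev-Poincar\'e inequality on the annulus $U$ to each power in $H$. Together with \eqref{a1} and H\"older's inequality, it gives
$$
\fint_{U}H\Big(x,\frac{v-(v)_{U}}{s}\Big)\dx\le cH^{+}_{B_{s}}(t)\le cH^{-}_{B_{s}}(t)\le c\fint_{U}H(x,Dv)\dx
$$
with $c\equiv c(\data,E)$. Take $\zeta\in C^{\infty}_{c}(B_{s})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{s/2}$ and $\snr{D\zeta}\le4/s$. The gradient of $w:=v-\zeta(v-(v)_{U})$ vanishes in $B_{s/2}$ and is bounded by $\snr{Dv}+4\snr{v-(v)_{U}}/s$ in $U$. By minimality, \eqref{d2} and the last display,
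$$
\HH(v,B_{s})\le\HH(w,B_{s})\le c_{1}\HH(v,U)=c_{1}\big(\HH(v,B_{s})-\HH(v,B_{s/2})\big)
$$
with $c_{1}\equiv c_{1}(\data,E)>1$. Hence $\HH(v,B_{s/2})\le(1-1/c_{1})\HH(v,B_{s})$.

Fix $j\equiv j(\data,E)\in\mathbb{N}$ with $(1-1/c_{1})^{j}E\le\eps_{0}$ and set $r:=2^{-j-1}\rr$. For $y\in B_{\rr/2}(x_{0})$, iterating $j$ times from $B_{\rr/2}(y)$ gives $\HH(v,B_{r}(y))\le\eps_{0}$. By \eqref{small},
$$
\nr{H(\cdot,Dv)}_{L^{\infty}(B_{r/2}(y))}\le c(\data)\,2^{(j+1)n}\fint_{B_{\rr}(x_{0})}H(x,Dv)\dx.
$$
The balls $B_{r/2}(y)$ cover $B_{\rr/2}(x_{0})$, and \eqref{sup} follows. \qed

\begin{remark}
If the constant may depend on an exponent $\delta>0$ and on $\nr{H(\cdot,Dv)}_{L^{1+\delta}(B_{\rr}(x_{0}))}$, as in \cite{DF}, then the hole filling in Step 4 can be replaced by H\"older's inequality. Indeed, for $y\in B_{\rr/2}(x_{0})$ and $\theta\le1/2$,
$$
\HH(v,B_{\theta\rr}(y))\le(\omega_{n}\theta^{n})^{\delta/(1+\delta)}\nr{H(\cdot,Dv)}_{L^{1+\delta}(B_{\rr}(x_{0}))},
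$$
and the right-hand side is below $\eps_{0}$ for small $\theta$.
\end{remark}

\begin{remark}\label{one}
If $n=1$, then $\partial_{z}H(x,v')$ is constant on $B:=B_{\rr}(x_{0})$. Unless $v'\equiv0$, the function $\snr{v'}$ is thus continuous on $\overline{B}$, with a positive minimum $t$, and $\rr t^{p}\le E$. Since $\snr{\partial_{z}H(x,z)}$ is comparable to $H(x,z)/\snr{z}$, \eqref{a1} gives $H(x,v')/\snr{v'}\le cH^{+}_{B}(t)/t\le cH(x,t)/t$. It follows that $\snr{v'}\le ct$, so $H(x,v')\le cH^{-}_{B}(t)\le c\fint_{B}H(x,v')\dx$, and \eqref{sup} holds in this case too.
\end{remark}

\section{Applications to Calder\'on-Zygmund estimates}\label{czss}
\subsection{Proof of Theorem \ref{czt}}
Write $f:=H(\cdot,Du)$ and $g:=H(\cdot,F)$. It is enough to prove \eqref{czz}. In Steps 2 and 3, the balls $B_{\rr}$ and $B_{\tau}$, $\tau\le\rr$, are centered at $x_{0}$.

\subsubsection*{Step 1: comparison}
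Let $B$ be a ball with $2B\subset B_{\rr}(x_{0})$, and let $v$ minimize $\HH(\cdot,2B)$ in $u+W^{1,p}_{0}(2B)$. Then $\HH(v,2B)\le\HH(u,2B)\le E$. Theorem \ref{revh}, applied in the domain $2B$ on concentric balls that exhaust it, gives
\begin{equation}\label{cz1}
\nr{H(\cdot,Dv)}_{L^{\infty}(B)}\le c(\data,E)\,(f)_{2B}.
\end{equation}
The function $\varphi:=u-v$ has finite energy by \eqref{d2}. By dominated convergence we may differentiate $\GG(u+t\varphi,2B)$ and $\HH(v+t\varphi,2B)$ at their minimum point $t=0$. Subtracting the results, we get
$$
\int_{2B}\langle\partial_{z}H(x,Du)-\partial_{z}H(x,Dv),D\varphi\rangle\dx=\int_{2B}\langle G(x,F),D\varphi\rangle\dx.
$$
Apply \eqref{mon} to each power in $H$, and then use \eqref{assg} and Young's inequality, again on each power. For $\eps\in(0,1)$ this yields
\begin{align*}
\fint_{2B}H(x,D\varphi)\dx&\le\eps(f)_{2B}+c\fint_{2B}\snr{G(x,F)}\snr{D\varphi}\dx\\
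&\le\eps(f)_{2B}+c\,(g)_{2B}+\frac12\fint_{2B}H(x,D\varphi)\dx
\end{align*}
with $c\equiv c(\data,\Lambda,\eps)$. We absorb the last term, use \eqref{cz1} and $f\le2^{\bar p}(H(\cdot,Dv)+H(\cdot,D\varphi))$, and rename $\eps$. We obtain a constant $N\equiv N(\data,E)\ge1$ and, for each $\eps\in(0,1)$, a constant $K\equiv K(\data,\Lambda,\eps)\ge1$ such that $\psi:=f+Kg$ satisfies
\begin{equation}\label{cz2}
\fint_{B}\big(f-N(\psi)_{2B}\big)_{+}\dx\le\eps\,(\psi)_{2B}\qquad\text{whenever }2B\subset B_{\rr}(x_{0}).
\end{equation}

\subsubsection*{Step 2: exit time and covering}
Let $\rr/2\le\tau_{1}<\tau_{2}\le\rr$ and
$$
\lambda>\lambda_{0}:=\Big(\frac{10\rr}{\tau_{2}-\tau_{1}}\Big)^{n}(\psi)_{B_{\rr}}.
$$
If $x\in B_{\tau_{1}}$ and $(\tau_{2}-\tau_{1})/10\le r\le\tau_{2}-\tau_{1}$, then $(\psi)_{B_{r}(x)}\le\lambda_{0}<\lambda$. By Lebesgue's differentiation theorem, for almost every $x\in B_{\tau_{1}}\cap\{f>\lambda\}$ there is thus a largest $r\in(0,(\tau_{2}-\tau_{1})/10)$ with $(\psi)_{B_{r}(x)}=\lambda$. Vitali's covering lemma selects at most countably many disjoint balls $B^{i}$ of this kind such that the balls $5B^{i}$ cover $B_{\tau_{1}}\cap\{f>\lambda\}$ up to a null set. They satisfy
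$$
10B^{i}\subset B_{\tau_{2}},\qquad(\psi)_{10B^{i}}\le\lambda,\qquad(\psi)_{B^{i}}=\lambda.
$$
The last identity implies $\lambda\snr{B^{i}}\le2\int_{B^{i}}(\psi-\lambda/2)_{+}\dx$. Using \eqref{cz2} with $B=5B^{i}$ and summing over $i$, we find
\begin{equation}\label{cz3}
\begin{split}
\int_{B_{\tau_{1}}}(f-N\lambda)_{+}\dx&\le5^{n}\eps\sum_{i}\lambda\snr{B^{i}}\\
&\le2\cdot5^{n}\eps\int_{B_{\tau_{2}}}\big[(f-\lambda/4)_{+}+(Kg-\lambda/4)_{+}\big]\dx.
\end{split}
\end{equation}

\subsubsection*{Step 3: integration and conclusion}
For $M>0$ set
$$
Z(\tau):=\int_{0}^{M}\lambda^{\gamma-2}\int_{B_{\tau}}(f-N\lambda)_{+}\dx\dd\lambda.
$$
This function is bounded on $[\rr/2,\rr]$, because $\gamma>1$ and $f\in L^{1}(B_{\rr})$. Note also that
\begin{equation}\label{cake}
\int_{0}^{\infty}\lambda^{\gamma-2}(t-\lambda)_{+}\dd\lambda=\frac{t^{\gamma}}{\gamma(\gamma-1)}\qquad\text{for }t\ge0.
\end{equation}
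In $Z(\tau_{1})$ we use $(f-N\lambda)_{+}\le f$ for $\lambda\le\lambda_{0}$, and \eqref{cz3} for $\lambda>\lambda_{0}$. We substitute $\lambda=4N\lambda'$ in the term containing $(f-\lambda/4)_{+}$, and apply \eqref{cake} to the term containing $g$. This gives
$$
Z(\tau_{1})\le2\cdot5^{n}(4N)^{\gamma-1}\eps\,Z(\tau_{2})+\frac{\lambda_{0}^{\gamma-1}}{\gamma-1}\int_{B_{\rr}}f\dx+c(n,\gamma)K^{\gamma}\int_{B_{\rr}}g^{\gamma}\dx.
$$
Since $N$ does not depend on $\eps$, we can choose $\eps$ so that the coefficient of $Z(\tau_{2})$ is $1/2$. This also fixes $K$. Lemma \ref{iter} with $\theta=n(\gamma-1)$ yields
$$
Z(\rr/2)\le c\,\snr{B_{\rr}}\Big((\psi)_{B_{\rr}}^{\gamma}+\fint_{B_{\rr}}g^{\gamma}\dx\Big),
$$
where $c\equiv c(\data,\Lambda,\gamma,E)$ is independent of $M$. By \eqref{cake}, as $M\to\infty$ the left-hand side tends to $\frac{N^{1-\gamma}}{\gamma(\gamma-1)}\int_{B_{\rr/2}}f^{\gamma}\dx$. Finally $(\psi)_{B_{\rr}}\le(f)_{B_{\rr}}+K(\fint_{B_{\rr}}g^{\gamma}\dx)^{1/\gamma}$, and \eqref{czz} follows. \qed

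\end{document}
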